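\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Brnr}{\operatorname{Br}_{\mathrm{nr}}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Fields of joint invariants]{Tsunogai's rationality problem for split reductive groups}
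\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group acting on a variety $X$ over a field $k$. Set $L_n=k(X^n)$ and $K_n=L_n^G$. Let $S\subset\Sigma_n$ be a subgroup such that $G\times S$ acts generically freely on $X^n$, and let $m$ be the greatest common divisor of its orbit lengths in $\{1,\dots,n\}$. For $G=\PGL_2$ and $X=\bbP^1$, Z.~Reichstein proved that $L_n^S/K_n^S$ is rational exactly when $m$ is odd. We show that for every $X$ and every $G$ without factors of type $E_8$, this extension is rational if and only if $L_n/K_n$ is rational and $m$ is prime to the torsion index $t(G)$. This follows from a formula valid in all types: if $L_n/K_n$ is rational, then $L_n^S/K_n^S$ has index $\gcd(m,t(G))$. We also compute the unramified Brauer group of $K_n^S$. As a consequence we find a subgroup of $\Sigma_{10}$ for which the Noether problem has a positive solution and the Noether problem for cross-ratios has a negative one.
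\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $G$ be a split connected reductive $k$-group, and $X$ be a smooth geometrically integral quasi-projective $k$-variety with a $G$-action. Let $G$ act diagonally on $X^n$, and set
\[ L_n=k(X^n),\qquad K_n=L_n^G. \]
A subgroup $S$ of the symmetric group $\Sigma_n$ acts on both fields by permuting the factors of $X^n$. We assume throughout that
\begin{equation}\label{e.free}
\text{$G$ acts generically freely on $X^n$, and $S$ acts faithfully on $K_n$.}
\end{equation}
Stabilizers are understood scheme-theoretically. The basic example is $G=\PGL_2$, $X=\bbP^1$, $n\geqslant5$, where $K_n$ is the field of cross-ratios. In that example H.~Tsunogai~\cite{tsunogai} compared the rationality over $k$ of $L_n^S$ (the Noether problem) with that of $K_n^S$ (the Noether problem for cross-ratios), and was led to ask:

\begin{question}\label{q.main}
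For which $S$ is the extension $L_n^S/K_n^S$ rational?
\end{question}

For cross-ratios, Z.~Reichstein~\cite{reichstein} showed that rationality and unirationality of $L_n^S/K_n^S$ are both equivalent to the existence of an $S$-orbit of odd length in $\{1,\dots,n\}$. The cases $n\leqslant4$ were settled by T.-T.~Nghiem and Reichstein~\cite{nr}.

To treat general $G$ and $X$ we need two integers. Let $m(S)$ be the gcd of the lengths of the $S$-orbits in $\{1,\dots,n\}$. The index $\ind(\xi)$ of a $G$-torsor $\xi$ over a field is the gcd of the degrees of its finite splitting fields, and the \emph{torsion index} $t(G)$ is the lcm of the indices of all $G$-torsors over fields containing $k$. By a theorem of Grothendieck, $t(G)$ is finite and depends only on the root datum of $G$, not on $k$; see~\cite[Theorem 1.1]{totaro}. For instance, $t(\PGL_d)=d$.

\begin{theorem}\label{thm.main}
Consider the conditions
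\begin{enumerate}
\item[\rm(a)] the extension $L_n^S/K_n^S$ is rational,
\item[\rm(b)] the extension $L_n^S/K_n^S$ is unirational,
\item[\rm(c)] the extension $L_n/K_n$ is rational, and $\gcd(m(S),t(G))=1$.
\end{enumerate}
Then {\rm(a)} $\Longleftrightarrow$ {\rm(b)} $\Longrightarrow$ {\rm(c)}. If $G$ has no simple factor of type $E_8$, then all three conditions are equivalent.
\end{theorem}

The first half of (c) does not involve $S$. It holds automatically if $X=G$ or if $X$ is the variety of Borel subgroups of $G$; see Proposition~\ref{prop.gc}(d). In particular, the case $G=\PGL_2$, $X=\bbP^1$ is Reichstein's theorem. We do not prove (c) $\Longrightarrow$ (a) in type $E_8$. There this implication is equivalent to a positive answer to Serre's question on zero-cycles of degree one; see Remark~\ref{rem.e8}.

\begin{corollary}\label{cor.pgl}
Let $G=\PGL_d$, where $d\geqslant 2$.

\smallskip
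{\rm(a)} If $X=\bbP^{d-1}$ and $n\geqslant\max(5,d+2)$, then~\eqref{e.free} holds, and $L_n^S/K_n^S$ is rational if and only if $\gcd(d,m(S))=1$.

\smallskip
{\rm(b)} If $X$ is the variety of flags of subspaces of dimensions $r_1,\dots,r_s$ in $k^d$, then $L_n^S/K_n^S$ is rational if and only if $\gcd(d,r_1,\dots,r_s)=\gcd(d,m(S))=1$.
\end{corollary}

Theorem~\ref{thm.main} comes from a quantitative result, in which no type is excluded. Define $\ind(L_n^S/K_n^S)$ as the gcd of the degrees of the finite extensions $K'/K_n^S$ such that the field $L_n^S\otimes_{K_n^S}K'$ is rational over $K'$.

\begin{theorem}\label{thm.index}
The integer $\ind(L_n^S/K_n^S)$ is divisible by $\gcd(m(S),t(G))$. If $L_n/K_n$ is rational, then
\[ \ind(L_n^S/K_n^S)=\gcd(m(S),t(G)). \]
\end{theorem}

When $L_n^S/K_n^S$ is not rational, one might still hope that $L_n^S$ and $K_n^S$ are stably isomorphic over $k$, so that the two Noether problems are stably equivalent. This is false, and the unramified Brauer group $\Brnr$ detects the failure. Call a group \emph{bicyclic} if it is generated by two commuting elements, and set
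\[ b(S)=\operatorname{lcm}\{\,m(H)\mid H\subset S\text{ is bicyclic}\,\}. \]
This integer divides $m(S)$.

\begin{theorem}\label{thm.brauer}
Assume that $k$ is algebraically closed of characteristic $0$, $G$ is semisimple, $X$ is a rational variety, and $L_n/K_n$ is rational. Let $C$ be the character group of the kernel of the simply connected cover of $G$. Then
\[ \Brnr(K_n^S)\simeq\Brnr(L_n^S)\oplus\big(b(S)C/m(S)C\big). \]
\end{theorem}

For $\PGL_d$ acting on $\bbP^{d-1}$, the second summand is cyclic of order $\gcd(d,m(S))/\gcd(d,b(S))$. For cross-ratios, the proof gives the following.

\begin{theorem}\label{thm.cross}
Let $G=\PGL_2$, $X=\bbP^1$, and $k$ be any field of characteristic $\neq2$. Suppose that all $S$-orbits in $\{1,\dots,n\}$ have even length, but every bicyclic $2$-subgroup of $S$ has a fixed point. Then $K_n^S$ is not retract rational over $k$. In particular, for the dihedral group
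\[ S=\big\langle\,(1\;2\;3\;4)(5\;6)(7\;8),\ (1\;3)(5\;6)(9\;10)\,\big\rangle\subset\Sigma_{10} \]
of order $8$, the field $L_{10}^S$ is rational over $k$, while $K_{10}^S$ is not retract rational.
\end{theorem}

The negative part of Reichstein's theorem rests on a construction of quaternion algebras with prescribed subfields, due to Van den Bergh and Schofield. We follow~\cite{reichstein} in passing to a versal torsor, but replace that construction by an index reduction formula for arbitrary $G$-torsors, Proposition~\ref{prop.index}. For $\PGL_d$ this formula is close to known results on Weil transfers and symmetric powers of Severi--Brauer varieties~\cite{mpw,ks,kollar}.

Twisted forms of $\overline{M}_{0,n}$ that are not retract rational were found in~\cite{fr,htz}; Theorem~\ref{thm.cross} concerns quotients of $\overline{M}_{0,n}$, and applies over $\mathbb{C}$. The use of bicyclic subgroups to test ramification is due to Bogomolov~\cite{bogomolov}. It was carried over to multiplicative invariants by Barge~\cite{barge} and Saltman~\cite{saltman90}, whose examples are the closest relatives of ours, and to more general finite quotients by Kresch and Tschinkel~\cite{kt}.

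Theorems~\ref{thm.main} and~\ref{thm.index} are proved in Sections~\ref{sect.recast}--\ref{sect.conclusion}, and Theorems~\ref{thm.brauer} and~\ref{thm.cross} in Section~\ref{sect.brauer}.

\section{Translating the problem into Galois cohomology}\label{sect.recast}

By~\eqref{e.free}, the group $G\times S$ acts generically freely on $X^n$. Hence some dense invariant open subset $U\subset X^n$ is the total space of a $(G\times S)$-torsor $U\to Z$, with $k(Z)=K_n^S$; see~\cite[Theorem 4.7]{bf}. The class of its generic fiber is a pair
\[ (\xi_S,\tau_S)\in H^1(K_n^S,G)\times H^1(K_n^S,S). \]
The torsor $\xi_S$ is the generic fiber of $U/S\to Z$, so its function field is $L_n^S$. Its base change to $K_n$ is the torsor $\xi_1$ attached to the trivial subgroup of $\Sigma_n$.

Let $F$ be a field containing $k$. A class $\tau\in H^1(F,S)$ determines an \'etale $F$-algebra $E_\tau$ of degree $n$. This is a product of \'etale algebras whose degrees are the lengths of the $S$-orbits. We say that $E_\tau$ splits a torsor, or a Brauer class, if each of its field factors does. Thus for $\xi\in H^1(F,G)$,
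\begin{equation}\label{e.upper}
\text{if $E_\tau$ splits $\xi$, then $\ind(\xi)$ divides $m(S)$.}
\end{equation}
Write ${}_\xi X$ for the twist of $X$ by $\xi$. The twist of $X^n$ by $(\xi,\tau)$ is the Weil restriction
\[ R(\xi,\tau)=R_{E_\tau/F}\big(({}_\xi X)_{E_\tau}\big), \]
a smooth geometrically integral $F$-variety. We call the pair $(\xi,\tau)$ \emph{admissible} if $R(\xi,\tau)$ has an $F$-point, that is, if ${}_\xi X(E_\tau)\neq\emptyset$.

\begin{proposition}\label{prop.gc}
{\rm(a)} Let $K'/K_n^S$ be a finite extension. Then $L_n^S\otimes_{K_n^S}K'$ is rational over $K'$ if and only if it is unirational over $K'$, if and only if $K'$ splits $\xi_S$. In particular, $\ind(L_n^S/K_n^S)=\ind(\xi_S)$.

\smallskip
{\rm(b)} The pair $(\xi_S,\tau_S)$ is admissible.

\smallskip
{\rm(c)} Let $(\xi,\tau)$ be an admissible pair over $F$, and $R=R(\xi,\tau)$. There is a $k$-embedding $K_n^S\hookrightarrow F(R)$ which takes $\xi_S$ to $\xi_{F(R)}$. Moreover, $\ind(\xi)$ divides $\ind(\xi_S)$, and $\xi$ is split if $\xi_S$ is.

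\smallskip
{\rm(d)} The extension $L_n/K_n$ is rational if and only if, for every field $F/k$, every $\xi\in H^1(F,G)$ with ${}_\xi X(F)\neq\emptyset$ is split. In this case $E_{\tau_S}$ splits $\xi_S$.
\end{proposition}

The proof is given in Section~\ref{sect.proof-gc}, after some preparation.

\section{Generalities on torsors under split groups}

Fix a Borel subgroup $B\subset G$.

\begin{lemma}\label{lem.torsors}
Let $\xi$ be a $G$-torsor over $F$, and $Y={}_\xi(G/B)$.

\smallskip
{\rm(a)} A field $F'/F$ splits $\xi$ if and only if $Y(F')\neq\emptyset$. The index of $\xi$ is the gcd of the degrees of its finite separable splitting fields.

\smallskip
{\rm(b)} Let $R$ be a smooth integral $F$-variety with an $F$-point. Then $\ind(\xi_{F(R)})=\ind(\xi)$, and if $\xi_{F(R)}$ is split, then so is $\xi$.

\smallskip
{\rm(c)} Let $q$ be a prime power dividing $\ind(\xi)$. There are finite separable extensions $F\subset F'\subset E$ such that $E$ splits $\xi$ and $[E:F']=\ind(\xi_{F'})=q$.
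\end{lemma}

\begin{proof}
(a) An $F'$-point of $Y$ is a reduction of structure of $\xi_{F'}$ to $B$, and $H^1(F',B)=1$. The second assertion follows from the first, because the gcd of the degrees of the closed points of a smooth variety may be computed from the points with separable residue field~\cite[Theorem 9.2]{gll}.

\smallskip
(b) Completing at the $F$-point embeds $F(R)$ into $F((t_1))\cdots((t_r))$. So it is enough to prove both assertions with $F((t))$ in place of $F(R)$. Suppose a finite extension $M/F((t))$ splits $\xi$. Since $Y$ is projective, the residue field of $M$ also splits $\xi$. Its degree over $F$ divides $[M:F((t))]$, and both assertions follow.

\smallskip
(c) This Sylow argument also appears in~\cite{kollar}. Let $q$ be a power of $p$, and let $p^a$ be the $p$-part of $\ind(\xi)$. By (a), there is a finite separable splitting field $F_1/F$ whose degree has $p$-part $p^a$. Let $M/F$ be its Galois closure. Choose $p$-Sylow subgroups $P_1$ of $\Gal(M/F_1)$ and $P\supset P_1$ of $\Gal(M/F)$. Then $[P:P_1]=p^a$, so there is an intermediate subgroup $P'$ with $[P':P_1]=q$. Set $F'=M^{P'}$ and $E=M^{P_1}\supset F_1$. Clearly $\ind(\xi_{F'})$ divides $q$. Conversely, $\ind(\xi)$ divides $[F':F]\ind(\xi_{F'})$, and the $p$-part of $[F':F]$ is $p^a/q$. Hence $q$ divides $\ind(\xi_{F'})$.
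\end{proof}

Serre~\cite[\S2.4]{serre-pp} asked whether a torsor of index $1$ under a connected linear group must be split. We need the following case.

\begin{lemma}\label{lem.serre}
If $G$ has no simple factor of type $E_8$, then every $G$-torsor $\xi$ of index $1$ over a field $F$ is split.
\end{lemma}

\begin{proof}
In characteristic $\neq2$ this is a theorem of Bhaskhar~\cite[Theorem 1.3]{bhaskhar}, who proves it for all quasi-split reductive groups without factors of type $E_8$. In characteristic $2$, choose a complete discrete valuation ring $O$ of characteristic $0$ with residue field $F$. Extend $G$ and $B$ to split group schemes over $O$, and lift $\xi$ to a torsor $\tilde\xi$ over $O$; see~\cite[XXIV.8.1]{sga3}. If a finite separable extension of $F$ splits $\xi$, then by Hensel's lemma the corresponding unramified extension of $O$ splits $\tilde\xi$. By Lemma~\ref{lem.torsors}(a), the generic fiber of $\tilde\xi$ has index $1$, and is therefore split. Since $\tilde\xi/B$ is proper over $O$, its special fiber has an $F$-point. Thus $\xi$ is split.
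\end{proof}

\section{Proof of Proposition~\ref{prop.gc}}\label{sect.proof-gc}

(a) The field in question is the function field of $(\xi_S)_{K'}$. If this torsor is split, the field is $K'(G)$, which is rational over $K'$ by the Bruhat decomposition. If the field is unirational over $K'$, then a purely transcendental extension of $K'$ splits $\xi_S$. By Lemma~\ref{lem.torsors}(b), so does $K'$.

\smallskip
(b) Rational points of the twist of $X^n$ by a $(G\times S)$-torsor $\Theta$ correspond to equivariant morphisms $\Theta\to X^n$. The generic fiber of $U\to Z$ comes with such a morphism.

\smallskip
(c) Let $\Theta$ be the $(G\times S)$-torsor over $F$ with class $(\xi,\tau)$. Then $U'=(\Theta\times U)/(G\times S)$ is a dense open subset of $R$, and it dominates $Z$. The total space of the torsor $\Theta\times U\to U'$ maps equivariantly to $\Theta$ and to $U$. Hence this torsor is the pull-back both of $\Theta$ and of $U\to Z$. Passing to the generic point of $U'$ gives the first assertion. The others follow from it by Lemma~\ref{lem.torsors}(b).

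\smallskip
(d) The equivalence is the combination of (a), (b) and (c) for the trivial subgroup of $\Sigma_n$. By (b), the twist of $X$ by $\xi_S$ has a point over each field factor of $E_{\tau_S}$. This gives the last assertion.
\qed

\section{Reduction to an index formula}\label{sect.reduction}

Suppose $G$ is not a torus. Let $\xi$ be a $G$-torsor over $F$, and $Y={}_\xi(G/B)$. As $\dim Y>0$, the group $S$ acts faithfully on $F(Y^n)$. Set
\[ F_S=F(Y^n)^S, \]
and let $\tau\in H^1(F_S,S)$ be the class of the Galois extension $F(Y^n)/F_S$. The factors of $E_\tau$ are fields of the form $F(Y^n)^{S_i}$, where $S_i$ is the stabilizer of $i$ in $S$. The $i$th projection $Y^n\to Y$ gives a point of $Y$ over this field. Therefore
\begin{equation}\label{e.splits}
\text{$E_\tau$ splits $\xi_{F_S}$.}
\end{equation}

\begin{proposition}\label{prop.index}
$\ind(\xi_{F_S})=\gcd(m(S),\ind(\xi))$.
\end{proposition}

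We first show how our results follow from this formula.

\begin{proof}[Proof of Theorem~\ref{thm.index}]
By Proposition~\ref{prop.gc}(a), the integer to be computed is $\ind(\xi_S)$. If $G$ is a torus, then $t(G)=1$ and there is nothing to prove. Otherwise, let $\xi$ be a $G$-torsor over a field $F$ containing an algebraic closure of $k$. Then $X(F)\neq\emptyset$, so the pair $(\xi_{F_S},\tau)$ is admissible by~\eqref{e.splits}. By Propositions~\ref{prop.gc}(c) and~\ref{prop.index}, $\gcd(m(S),\ind(\xi))$ divides $\ind(\xi_S)$. Since $t(G)$ does not depend on the base field, taking the lcm over all such $\xi$ shows that $\gcd(m(S),t(G))$ divides $\ind(\xi_S)$.

In the other direction, $\ind(\xi_S)$ divides $t(G)$ by definition. If $L_n/K_n$ is rational, it also divides $m(S)$, by Proposition~\ref{prop.gc}(d) and~\eqref{e.upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
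By Proposition~\ref{prop.gc}(a), each of (a) and (b) says that $\xi_S$ is split. If it is split, then so is $\xi_1$, and $L_n/K_n$ is rational. Moreover, $\gcd(m(S),t(G))=1$ by Theorem~\ref{thm.index}. Conversely, (c) and Theorem~\ref{thm.index} give $\ind(\xi_S)=1$. In the absence of factors of type $E_8$, Lemma~\ref{lem.serre} shows that $\xi_S$ is split.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.pgl}]
(b) A $\PGL_d$-torsor $\xi$ corresponds to a central simple algebra $A$ of degree $d$. The variety ${}_\xi X$ has a rational point if and only if $\ind(A)$ divides $\gcd(d,r_1,\dots,r_s)$. Every divisor of $d$ is the index of such an algebra over some extension of $k$. So by Proposition~\ref{prop.gc}(d), $L_n/K_n$ is rational if and only if $\gcd(d,r_1,\dots,r_s)=1$. Now apply Theorem~\ref{thm.main}.

\smallskip
(a) It remains to check~\eqref{e.free}. Any $d+1$ points in general position have trivial stabilizer in $\PGL_d$. Project the first four points to a line from the span of the next $d-2$ points. The cross-ratio of their images lies in $K_n$ and is moved by $(1\;2\;3)$. Thus the kernel of the $\Sigma_n$-action on $K_n$ does not contain the alternating group. As $n\geqslant5$, this kernel is trivial.
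\end{proof}

\begin{remark}\label{rem.e8}
Let $G$ be nontrivial, of any type. The implication (c) $\Longrightarrow$ (a) of Theorem~\ref{thm.main} holds for all $X$, $n$ and $S$ if and only if every $G$-torsor of index $1$ over an extension of $k$ is split. We have just proved the ``if'' part. Conversely, let $\xi$ have separable splitting fields of degrees $n_1,\dots,n_r$ with gcd $1$. Repeating fields if necessary, we may assume that $n=n_1+\dots+n_r\geqslant5$. The product of these fields has the form $E_\tau$ for $S=\Sigma_{n_1}\times\dots\times\Sigma_{n_r}$. Let $G$ act on $X=G$ by translations. Then~\eqref{e.free} and (c) hold, and $(\xi,\tau)$ is admissible. So (a) forces $\xi$ to be split, by Proposition~\ref{prop.gc}.
\end{remark}

\section{Conclusion of the proof of Theorems~\ref{thm.main} and~\ref{thm.index}}\label{sect.conclusion}

It remains to prove Proposition~\ref{prop.index}. A bar will denote base change to a separable closure $\bar F$ of $F$. The degree of a class in the Chow ring $\CH(\bar Y)$ is the degree of its zero-dimensional component.

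Let $W$ be the Weyl group of $G$. Twisting the $G$-orbits in $G/B\times G/B$ by $\xi$, we obtain a stratification of $Y\times Y$ by subvarieties $O_w$, $w\in W$. Let $D_w$ be the closure of $O_w$. Over a splitting field of $\xi$, either projection to $Y$ makes $O_w$ and $D_w$ into Zariski locally trivial fibrations. Their fibers are Schubert cells and Schubert varieties, respectively. The residue field of any point of $Y$ splits $\xi$. Hence, already over $F$, the projections $O_w\to Y$ are flat and all of their fibers are affine spaces.

Define $p_i\colon Y^n\times Y\to Y\times Y$ by $(y_1,\dots,y_n,y)\mapsto(y_i,y)$. For $\bw=(w_1,\dots,w_n)\in W^n$, set
\[ o_\bw=p_1^*[D_{w_1}]\cdots p_n^*[D_{w_n}]\in\CH(Y^n\times Y). \]
We view $\CH(Y^n\times Y)$ as a $\CH(Y)$-module through the last projection. The group $S$ acts linearly on this module, and it permutes the classes $o_\bw$ as it permutes $W^n$.

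\begin{lemma}\label{lem.basis}
The classes $o_\bw$ generate the $\CH(Y)$-module $\CH(Y^n\times Y)$. The classes $\bar o_\bw$ form a basis of the $\CH(\bar Y)$-module $\CH(\bar Y^n\times\bar Y)$.
\end{lemma}

\begin{proof}
Consider the projection $Y^n\times Y\to V=Y^{n-1}\times Y$ which forgets $y_1$. Each stratum $p_1^{-1}(O_w)$ is flat over $V$, and its fibers are affine spaces. By homotopy invariance~\cite[Theorem 52.13]{ekm}, the pull-back $\CH(V)\to\CH(p_1^{-1}(O_w))$ is surjective. The localization sequences of the stratification now show that the classes $p_1^*[D_w]$ generate $\CH(Y^n\times Y)$ over $\CH(V)$. The first assertion follows by induction on $n$.

Over $\bar F$ we obtain a surjection $\CH(\bar Y)^{W^n}\to\CH(\bar Y^{n+1})$. Both sides are free abelian groups of rank $|W|^{n+1}$, so it is an isomorphism.
\end{proof}

For a point $y$ of $Y$ with values in a field, let $D_w(y)$ be the fiber over $y$ of the first projection $D_w\to Y$. As $y$ ranges over $Y(\bar F)$, the subvarieties $D_w(y)\subset\bar Y$ are translates of one another. They have a common class $\sigma_w\in\CH(\bar Y)$. By flatness, $\sigma_w$ is the restriction of $[\bar D_w]$ to $\{y\}\times\bar Y$.

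\begin{lemma}\label{lem.power}
Let $q$ be a prime power dividing $\ind(\xi)$, let $u\in\CH(Y)$, and let $x\in\CH(\bar Y)$ be a product of classes of the form $\sigma_w$. Then $q$ divides $\deg(\bar u\,x^q)$.
\end{lemma}

\begin{proof}
We use the Weil transfer of cycles; cf.~\cite{karpenko}. Choose $F'\subset E\subset\bar F$ as in Lemma~\ref{lem.torsors}(c), and a point $y\in Y(E)$. Then $R_{E/F'}(D_w(y))$ is a closed subscheme of the smooth variety $R_{E/F'}(Y_E)$. Pull its class back along the canonical morphism $Y_{F'}\to R_{E/F'}(Y_E)$.

Over $\bar F$ this morphism becomes the diagonal $\bar Y\to\bar Y^q$. The subscheme becomes $D_w(y_1)\times\dots\times D_w(y_q)$, where $y_1,\dots,y_q$ are the conjugates of $y$. Thus $\sigma_w^q$ lies in the image of $\CH(Y_{F'})\to\CH(\bar Y)$ for every $w$. Hence so does $\bar u\,x^q$, and its degree is divisible by $\ind(\xi_{F'})=q$.
\end{proof}

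\begin{proof}[Proof of Proposition~\ref{prop.index}]
By~\eqref{e.upper} and~\eqref{e.splits}, the left hand side divides the right hand side. Conversely, let $q$ be a prime power dividing both $m(S)$ and $\ind(\xi)$, and let $z$ be a closed point of $Y_{F_S}$, of degree $e$. We must show that $q$ divides $e$.

Pull $z$ back to $Y_{F(Y^n)}$ and take the closure in $Y^n\times Y$. This gives an $S$-invariant cycle $\gamma$ of degree $e$ over $Y^n$. By Lemma~\ref{lem.basis},
\[ [\gamma]=\sum_{\bw\in W^n}u_\bw\,o_\bw\quad\text{for some }u_\bw\in\CH(Y). \]
Since the $\bar o_\bw$ form a basis and $\gamma$ is $S$-invariant, $\bar u_\bw$ depends only on the $S$-orbit of $\bw$. Restricting $[\bar\gamma]$ to the fiber over an $\bar F$-point of $Y^n$ and taking degrees, we obtain
\[ e=\sum_{\bw\in W^n}e_\bw,\quad\text{where }e_\bw=\deg(\bar u_\bw\,\sigma_{w_1}\cdots\sigma_{w_n}). \]
The integer $e_\bw$ also depends only on the $S$-orbit of $\bw$. If $H\subset S$ is the stabilizer of $\bw$, this orbit contributes $[S:H]\,e_\bw$ to the sum. It is therefore enough to show that $e_\bw$ is divisible by
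\[ q'=q/\gcd(q,[S:H]). \]

For each $i\in\{1,\dots,n\}$ we have $[S:H]\cdot|Hi|=|Si|\cdot[S_i:S_i\cap H]$, and $q$ divides $|Si|$. Hence $q'$ divides the length of every $H$-orbit. The function $i\mapsto w_i$ is constant on $H$-orbits, so
\[ \sigma_{w_1}\cdots\sigma_{w_n}=x^{q'}, \]
where $x$ is a product of classes $\sigma_w$. By Lemma~\ref{lem.power}, $q'$ divides $e_\bw$.
\end{proof}

Theorems~\ref{thm.main} and~\ref{thm.index} are now proved.

\section{Proof of Theorems~\ref{thm.brauer} and~\ref{thm.cross}}\label{sect.brauer}

Let $k$ be algebraically closed. For a field $F/k$, the group $\Brnr(F)$ consists of the Brauer classes which extend to every discrete valuation ring containing $k$ with fraction field $F$. For a class of order invertible in $k$, this means that all its residues vanish. The group $\Brnr(F)$ is functorial in $F$, is unchanged by rational extensions, and vanishes if $F$ is retract rational over $k$; see~\cite{saltman84,cts}.

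We will also use the no-name lemma in the following form. If $S$ acts faithfully on a field $M$ and permutes independent variables $z_1,\dots,z_r$, then $M(z_1,\dots,z_r)^S$ is rational over $M^S$.

\begin{lemma}\label{lem.unram}
Let $k$ be algebraically closed, $F/k$ be a field, and $\tau\in H^1(F,S)$. Suppose $\alpha\in\Br(F)$ has order invertible in $k$ and is split by $E_\tau$. Then $m(S)\alpha=0$ and $b(S)\alpha\in\Brnr(F)$.
\end{lemma}

\begin{proof}
The first assertion follows by restriction and corestriction. For the second, we may assume that the order of $\alpha$ is a power of a prime $\ell$ invertible in $k$. Fix a discrete valuation of $F/k$, with completion $\kappa((t))$. The residue of $\alpha$ is a character $\rho\colon\Gal(\kappa)\to\bbQ/\bbZ$. Given $g\in\Gal(\kappa)$, we must show that $b(S)\rho(g)=0$.

Let $\kappa'$ be the fixed field of $g$, and $F'=\kappa'((t))$. Since $\kappa'$ contains all roots of unity, the tame quotient of $\Gal(F')$ is abelian and topologically generated by two elements. An $\ell$-Sylow subgroup of $\Gal(F')$ embeds into this quotient. Let $F''$ be its fixed field. Then $\tau_{F''}$ is given by a homomorphism $\Gal(F'')\to S$ whose image $H$ is bicyclic.

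The field factors of $E_\tau\otimes_FF''$ split $\alpha$, and their degrees are the lengths of the $H$-orbits. Hence $m(H)\alpha_{F''}=0$. Finite subextensions of $F''/F'$ have degree prime to $\ell$, so $m(H)\alpha_{F'}=0$. Taking residues gives $m(H)\rho(g)=0$, and $m(H)$ divides $b(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cross}]
Retract rationality is preserved by extension of the base field. So for the first assertion we may assume that $k$ is algebraically closed. Let $\alpha\in\Br(K_n^S)$ be the class of the quaternion algebra corresponding to $\xi_S$. Since $m(S)$ is even, $\alpha\neq0$ by Theorem~\ref{thm.index}. If $H\subset S$ is bicyclic, then its $2$-Sylow subgroup fixes a point, and the $H$-orbit of this point has odd length. Thus $b(S)$ is odd. By Proposition~\ref{prop.gc}(d) and Lemma~\ref{lem.unram}, $\alpha=b(S)\alpha$ is unramified. Hence $K_n^S$ is not retract rational.

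The dihedral group in the statement has orbits of lengths $4,2,2,2$. The stabilizers of $5$, $7$ and $9$ are its three maximal subgroups. As it is not abelian, each of its bicyclic subgroups lies in one of them. So the first assertion applies.

By the no-name lemma, $L_{10}^S$ is rational over $k(x_1,\dots,x_4)^S$, where $x_i$ is an affine coordinate on the $i$th factor. The latter field is the subfield of
\[ k(x_1+x_3,\ x_1x_3,\ x_2+x_4,\ x_2x_4) \]
fixed by the involution exchanging the first two generators with the last two. By the no-name lemma again, it is rational over the field of symmetric functions in $x_1+x_3$ and $x_2+x_4$, hence over $k$.
\end{proof}

We now adopt the hypotheses of Theorem~\ref{thm.brauer}. Let $\mu$ be the kernel of the simply connected cover of $G$. The connecting map
\[ H^1(F,G)\to H^2(F,\mu)=\Hom(C,\Br(F)) \]
will be written as $\xi\mapsto\beta_\xi$. We need two known facts.

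\smallskip
(I) For a smooth projective geometrically integral $F$-variety $V$ there is an exact sequence
\[ \Pic(V)\to\Pic(\bar V)^{\Gal(F)}\xrightarrow{\ \partial\ }\Br(F)\to\Br(F(V)), \]
where $\partial$ is functorial in $V$. If $V={}_\xi(G/B)$, then $\Pic(\bar V)$ is the weight lattice $\Lambda$, with trivial Galois action. Up to sign, $\partial$ is then the natural surjection $\Lambda\to C$ followed by $\beta_\xi$; see~\cite[\S2]{mt}.

\smallskip
(II) Let $\Omega=k((s))((t))$. Then $\Gal(\Omega)\simeq\widehat{\bbZ}^2$, and the $t$-adic residue identifies $\Br(\Omega)$ with $\bbQ/\bbZ$. An extension of $\Omega$ of degree $r$ splits every Brauer class killed by $r$; see~\cite[XIII.3]{serre-lf}. Over $\Omega$ and its finite extensions, the map $\xi\mapsto\beta_\xi$ is bijective; see~\cite[Th\'eor\`eme 4.7]{bt} or~\cite[Theorem 2.1]{cgp}.

\begin{proof}[Proof of Theorem~\ref{thm.brauer}]
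Write $m=m(S)$, $b=b(S)$ and $\beta=\beta_{\xi_S}$.

\smallskip
\emph{Step 1: The map $\Brnr(K_n^S)\to\Brnr(L_n^S)$ is a split surjection, with kernel $\beta(C)\cap\Brnr(K_n^S)$.}
Let $S$ permute new variables $z=(z_1,\dots,z_n)$, and consider the tower
\[ k(z)^S\subset K_n(z)^S\subset L_n(z)^S. \]
By the no-name lemma, $K_n(z)^S/K_n^S$ and $L_n(z)^S/L_n^S$ are rational. Since $X$ is rational, $L_n$ is generated by independent variables permuted by $S$, so $L_n(z)^S/k(z)^S$ is rational as well. Applying $\Brnr$ to the tower gives the splitting.

The field $L_n^S$ is the function field of a $B$-torsor over ${}_{\xi_S}(G/B)$, so it is rational over the function field of that variety. By (I), the kernel of $\Br(K_n^S)\to\Br(L_n^S)$ is $\beta(C)$.

\smallskip
\emph{Step 2: For $\chi\in C$, the class $\beta(\chi)$ is unramified if and only if $\chi\in bC$.}
The ``if'' part follows from Proposition~\ref{prop.gc}(d) and Lemma~\ref{lem.unram}. Suppose $\chi\notin bC$. Since $C$ is a finite abelian group, $bC$ is the intersection of the subgroups $m(H)C$, with $H\subset S$ bicyclic. Choose $H$ so that $\chi\notin m(H)C$.

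By (II), there is a $\xi\in H^1(\Omega,G)$ with $m(H)\beta_\xi=0$ and $\beta_\xi(\chi)\neq0$. Let $\tau\in H^1(\Omega,S)$ be given by a surjection $\Gal(\Omega)\to H$. The field factors of $E_\tau$ have degrees divisible by $m(H)$, so they split $\xi$, again by (II). Hence $(\xi,\tau)$ is admissible, and $R=R(\xi,\tau)\simeq R_{E_\tau/\Omega}(X_{E_\tau})$ is rational over $\Omega$.

The embedding $K_n^S\hookrightarrow\Omega(R)$ of Proposition~\ref{prop.gc}(c) takes $\beta(\chi)$ to $\beta_\xi(\chi)_{\Omega(R)}$. This class has a nonzero residue at a Gauss extension of the $t$-adic valuation to $\Omega(R)$. Thus $\beta(\chi)$ is not unramified.

\smallskip
\emph{Step 3: The kernel of $\beta$ is $mC$.}
It contains $mC$ by Lemma~\ref{lem.unram}. Suppose $\chi\notin mC$. Put $F=\Omega$, and use (II) to choose $\xi\in H^1(F,G)$ with $m\beta_\xi=0$ and $\beta_\xi(\chi)\neq0$. Let $Y$, $F_S$ and $\tau$ be as in Section~\ref{sect.reduction}. By~\eqref{e.splits}, the pair $(\xi_{F_S},\tau)$ is admissible, and $R(\xi_{F_S},\tau)$ is rational over $F_S$. By Proposition~\ref{prop.gc}(c), to prove that $\beta(\chi)\neq0$ it suffices to show that $F_S$ does not split $\beta_\xi(\chi)$.

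Assume that it does, and lift $\chi$ to $\lambda\in\Lambda$. By (I), $\lambda$ is the class of a divisor on $Y_{F_S}$. Pull this divisor back to $Y_{F(Y^n)}$ and take its closure in $Y^n\times Y$. The result is an $S$-invariant divisor defined over $F$. Its class in $\Pic(\bar Y^{n+1})=\Lambda^{n+1}$ has the form $(\lambda_1,\dots,\lambda_n,\lambda)$, where $i\mapsto\lambda_i$ is constant on $S$-orbits. In particular, $\lambda_1+\dots+\lambda_n\in m\Lambda$. Applying (I) to $Y^{n+1}$ and its projections to $Y$, we obtain
\[ 0=\partial(\lambda_1+\dots+\lambda_n)+\partial(\lambda)=\pm\beta_\xi(\chi), \]
a contradiction.

\smallskip
By Steps 2 and 3, the kernel in Step 1 is $\beta(bC)\simeq bC/mC$.
\end{proof}

\begin{remark}
Let $S$ be any finite group whose $2$-Sylow subgroup is not bicyclic. Then $S$ has a faithful permutation representation to which Theorem~\ref{thm.cross} applies: take the disjoint union of the sets $S/H$, where $H$ ranges over the bicyclic $2$-subgroups. This parallels Barge's theorem~\cite{barge} on multiplicative invariants. Transitive examples exist as well. The seven subgroups of order $4$ in $\bbF_8\rtimes\bbF_8^*$ are conjugate, so Theorem~\ref{thm.cross} applies to the action of this group on the $14$ cosets of one of them.
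\end{remark}

\end{document}
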